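\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def \N {\mathbb N}
\def \Z {\mathbb Z}
\def \R {\mathbb R}
\def \E {\mathbb E}
\def \X {\mathcal X}
\def \Y {\mathcal Y}
\def \CC {\mathcal C}

\begin{document}

\title[Multiple ergodic averages for distal systems]{A short proof of the pointwise convergence of multiple ergodic averages for distal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Huang, Shao and Ye proved that on an ergodic distal system the averages
\[
\frac1N\sum_{n=0}^{N-1}f_1(T^nx)\cdots f_d(T^{dn}x)
\]
of bounded functions converge almost everywhere. We derive this theorem from the ergodic theorems of Birkhoff and von Neumann by a short duality argument. No characteristic factors, nilsystems or strictly ergodic models are needed.

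The same argument gives their theorem that the averages
\[
\frac1{N^2}\sum_{n,m=0}^{N-1}f_1(T^nx)f_2(T^{n+m}x)\cdots f_d(T^{n+(d-1)m}x)
\]
converge almost everywhere to a constant on every ergodic system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A {\em system} $(X,\X,\mu,T)$ consists of a Lebesgue probability space and an invertible measure preserving map $T$. It is not assumed to be ergodic unless we say so. Our purpose is to give an elementary proof of the following theorem of Huang, Shao and Ye \cite[Theorem C]{HSY}.

\medskip

\noindent{\bf Theorem A:} {\em Let $(X,\X,\mu,T)$ be an ergodic distal system, $d\in\N$ and $f_1,\ldots,f_d\in L^\infty(\mu)$. Then the averages
\begin{equation}\label{A}
A_N(f_1,\ldots,f_d)(x)=\frac1N\sum_{n=0}^{N-1}\prod_{i=1}^d f_i(T^{in}x)
\end{equation}
converge for $\mu$-a.e.\ $x$.}

\medskip

The proof uses the ergodic theorems of Birkhoff and von Neumann, the usual description of isometric extensions as skew products, and textbook analysis. It does not assume that the averages converge in $L^2$.

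A simpler form of the argument proves the other convergence theorem of that paper \cite[Theorem B]{HSY}.

\medskip

\noindent{\bf Theorem B:} {\em Let $(X,\X,\mu,T)$ be an ergodic system, $d\in\N$ and $f_1,\ldots,f_d\in L^\infty(\mu)$. Then the averages
\[
B_N(f_1,\ldots,f_d)(x)=\frac1{N^2}\sum_{n,m=0}^{N-1}\prod_{i=1}^d f_i(T^{n+(i-1)m}x)
\]
converge $\mu$-a.e.\ to a constant.}

\medskip

In \cite{HSY} these theorems are reached through two further results, one on strictly ergodic models and one on ergodic limit measures. We neither use nor reprove those two results.

\subsection{Backgrounds}

\subsubsection{Ergodic averages}

The averages \eqref{A} come from Furstenberg's proof of Szemer\'edi's theorem \cite{F77}. Their convergence in $L^2$ is due to Host and Kra \cite{HK05}, with another proof by Ziegler \cite{Z}. It was extended to commuting transformations by Tao \cite{Tao} and to nilpotent groups by Walsh \cite{Walsh}. Bourgain \cite{B90} proved almost everywhere convergence for $d=2$. For $d\ge3$ and arbitrary systems this is, to our knowledge, still open. A recent preprint \cite{OAI} announces it for mixing systems.

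\subsubsection{Distal systems}

Lesigne \cite{L87} treated two functions on a distal system, under ergodicity assumptions, by lifting convergence through isometric extensions. Huang, Shao and Ye \cite{HSY} carried out such a lifting for all $d$. They start from the Host--Kra nilfactor, where convergence is known. To lift it they need the limit measures on $X^d$ to be ergodic, and they prove this using the structure of nilsystems and Weiss's relative version of the Jewett--Krieger theorem.

Donoso and Sun \cite{DS} extended the theorem to commuting transformations. They replace nilfactors by sated and magic extensions, and they also rely on strictly ergodic models and on the ergodicity of the limit measures. These are the two proofs of Theorem A known to us.

\subsection{Main ideas of the proofs}

We use induction on $d$. Let $\CC\subset L^1(\mu)$ be the space of those $f_d$ for which \eqref{A} converges a.e., whatever the bounded functions $f_1,\ldots,f_{d-1}$ are. It is closed, so by the Hahn--Banach theorem it suffices to study a bounded function $g$ that annihilates it. There are three steps.

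\begin{enumerate}
\item Take a self-joining invariant under $\sigma=T\times T^2\times\cdots\times T^d$. Conditioning on the last coordinate turns averages of $d-1$ functions on the joining into averages of $d$ functions on $X$. By induction this produces many elements of $\CC$. Testing $g$ against them shows that $f_1\otimes\cdots\otimes f_{d-1}\otimes g$ has no $\sigma$-invariant component.

\item Suppose that $\CC$ contains the functions of a factor $\Y$. Then van der Corput's inequality can be applied inside each fibre over $\Y$, because the correlations that arise are averages already known to converge. By the first step, the averages with $g$ in the last place tend to zero in the $L^2$ norm of almost every fibre.

\item For a generalized eigenfunction $\psi$ over $\Y$, the second step shows that $u=\langle\psi,\E(g\psi|\Y)\rangle$ lies in $\CC$. Hence $\|\E(g\psi|\Y)\|_2^2=\int gu\,d\mu=0$, so $g$ annihilates the next level of the distal tower.
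\end{enumerate}

Several ingredients are borrowed. Reducing $d$ functions to $d-1$ on a Furstenberg self-joining, and combining van der Corput's inequality with the mean ergodic theorem for $\sigma$, are the devices of Austin's proof of norm convergence \cite{Austin}; see also de la Rue \cite{dlR}. The functions $D$ of Lemma \ref{reduce} are analogues of Walsh's reducible functions \cite{Walsh,Austin2}, and Walsh too uses the Hahn--Banach theorem, following Gowers \cite{Gowers}. Climbing the tower is the plan of \cite{L87,HSY}, and \cite{DS} does it one coordinate at a time. Generalized eigenfunctions and the invariant kernels they define go back to Furstenberg \cite{F77} and Zimmer \cite{Zim}.

What we believe to be new is the use of the annihilator of $\CC$, together with the fibrewise estimate of the second step. These replace both the characteristic factor and the ergodicity of the limit measures.

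\subsection{Organization of the paper}

Section \ref{sec-pre} fixes notation and puts distality in a form inherited by self-joinings. Section \ref{sec-join} contains the identity that lowers $d$. Theorem A is proved in Section \ref{sec-A} and Theorem B in Section \ref{sec-B}.

\section{Preliminaries}\label{sec-pre}

\subsection{Factors and conditional expectation}

By multilinearity we may take all functions to be real valued. We write $Tf=f\circ T$. A {\em factor} is a sub-$\sigma$-algebra $\Y\subset\X$ with $T^{-1}\Y=\Y$ modulo null sets, and $L^p(\Y)$ is the space of $\Y$-measurable elements of $L^p(\mu)$. Conditional expectation on a factor commutes with $T$. We denote by $\mu_x$ the conditional measures of $\mu$ given $\Y$, so that
\[
\E(f|\Y)(x)=\int f\,d\mu_x\quad\text{and}\quad T_*\mu_x=\mu_{Tx}\qquad\text{for a.e.\ }x.
\]

\begin{rem}\label{cts}
Given finitely many bounded functions, we may assume up to isomorphism that $X$ is a compact metric space, $T$ is a homeomorphism and the functions are continuous. Indeed, extend them to a sequence $(w_j)$ of bounded measurable functions that separates points, and identify $x$ with $(w_j(T^nx))_{j\in\N,\,n\in\Z}$. Then $T$ becomes the shift on a product of compact intervals.
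\end{rem}

\subsection{Joinings}

On $X^d$ put
\[
\tau=T\times\cdots\times T,\qquad \sigma=T\times T^2\times\cdots\times T^d .
\]
A {\em $d$-fold self-joining} is a $\tau$-invariant probability measure $\lambda$ on $X^d$ all of whose marginals are $\mu$. Then $(X^d,\lambda,\tau)$ is a system, in general not ergodic. We write $A_N^\tau$ and $B_N^\tau$ for the averages formed in it. As usual, $(f_1\otimes\cdots\otimes f_d)(\mathbf x)=f_1(x_1)\cdots f_d(x_d)$ for $\mathbf x=(x_1,\ldots,x_d)$.

\subsection{Distal systems}

An ergodic system is {\em distal} if it is obtained from the trivial system by a sequence, indexed by a countable ordinal, of isometric extensions and inverse limits. An isometric extension of $(Y,\nu,S)$ between ergodic systems is, up to isomorphism, a skew product
\begin{equation}\label{skew}
(y,z)\mapsto(Sy,\rho(y)z)\quad\text{on}\quad(Y\times G/K,\ \nu\times m).
\end{equation}
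Here $G$ is a compact metrizable group, $K$ is a closed subgroup, $m$ is the $G$-invariant probability measure on $G/K$, and $\rho:Y\to G$ is measurable; see \cite[Chapter 9]{Glasner}. The following variant makes no reference to ergodicity.

\begin{de}
A bounded measurable map $\phi:X\to\R^r$ is an {\em eigenfunction over} a factor $\Y$ if
\begin{equation}\label{eig}
T\phi=R\phi\quad\text{a.e.}
\end{equation}
for some $\Y$-measurable map $R$ from $X$ to the orthogonal group $O(r)$. The $\sigma$-algebra $\Y[\phi]$ generated by $\Y$ and $\phi$ is then a factor.

A {\em tower} for a system is an increasing family of factors $(\X_\theta)_{\theta\le\eta}$, where $\eta$ is a countable ordinal, such that
\begin{enumerate}
\item $\X_0$ is trivial and $\X_\eta=\X$;
\item for $\theta<\eta$, $\X_{\theta+1}=\X_\theta[\phi_\theta]$ with $\phi_\theta$ an eigenfunction over $\X_\theta$;
\item $\X_\theta=\bigvee_{\theta'<\theta}\X_{\theta'}$ for every limit ordinal $\theta\le\eta$.
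\end{enumerate}
\end{de}

An eigenfunction over $\Y$ is also an eigenfunction over any larger factor.

\begin{lem}\label{tower}
Every ergodic distal system has a tower. If a system has a tower, then so does each of its self-joinings $(X^d,\lambda,\tau)$.
\end{lem}

\begin{proof}
Consider an extension \eqref{skew}. By the Peter--Weyl theorem, $L^2(m)$ is the closed span of countably many finite dimensional $G$-invariant spaces of continuous functions. If $e=(e_1,\ldots,e_r)$ is an orthonormal basis of one of them, then $e(az)=\pi(a)e(z)$ for $a\in G$, where $\pi:G\to O(r)$ is continuous. So $(y,z)\mapsto e(z)$ is an eigenfunction over $Y$, with $R=\pi\circ\rho$. Together with $Y$, these countably many eigenfunctions generate the extension. Adjoining them one at a time, for each isometric extension in turn, gives a tower.

For a self-joining, adjoin in order the maps $\mathbf x\mapsto\phi_\theta(x_1)$, $\theta<\eta$, then the maps $\mathbf x\mapsto\phi_\theta(x_2)$, $\theta<\eta$, and so on up to $x_d$. Each is an eigenfunction over the factor generated by its predecessors.
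\end{proof}

\subsection{Van der Corput's inequality}

For a bounded sequence $(v_n)$ in a Hilbert space and any $H\in\N$,
\begin{equation}\label{vdc}
\limsup_{N\to\infty}\Big\|\frac1N\sum_{n=0}^{N-1}v_n\Big\|^2\le\limsup_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Big\|\frac1H\sum_{k=0}^{H-1}v_{n+k}\Big\|^2 .
\end{equation}
Indeed, replacing each $v_n$ by $\frac1H\sum_{k<H}v_{n+k}$ changes the average on the left by $O(H/N)$, and $\|\cdot\|^2$ is convex.

\section{Conditioning a self-joining on its last coordinate}\label{sec-join}

Let $d\ge2$ and let $\lambda$ be a $d$-fold self-joining. Denote by $P:L^\infty(\lambda)\to L^\infty(\mu)$ the conditional expectation on the last coordinate, so that
\[
\int P\Psi\cdot u\,d\mu=\int\Psi(\mathbf x)\,u(x_d)\,d\lambda(\mathbf x)\qquad\text{for all }u\in L^1(\mu).
\]
By dominated convergence for conditional expectations, $P$ takes a uniformly bounded sequence that converges $\lambda$-a.e.\ to a sequence that converges $\mu$-a.e.

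\begin{lem}\label{reduce}
Let $\Phi\in L^\infty(\lambda)$, and let $f_i,h_i\in L^\infty(\mu)$ for $1\le i<d$. Put
\[
D=P\big(\Phi\cdot(f_1\otimes\cdots\otimes f_{d-1}\otimes1)\big),\qquad \tilde f_i(\mathbf x)=f_i(x_i)h_i(x_d).
\]
If $S=T^{a_1}\times\cdots\times T^{a_d}$ preserves both $\lambda$ and $\Phi$, then
\[
\Big(\prod_{i<d}T^{a_i}h_i\Big)\cdot T^{a_d}D=P\Big(\Phi\cdot\prod_{i<d}\tilde f_i\circ\tau^{a_i}\Big).
\]
\end{lem}

\begin{proof}
Since $S$ preserves $\lambda$ and acts on the last coordinate as $T^{a_d}$, we have $T^{a_d}P\Psi=P(\Psi\circ S)$ for every $\Psi$. Hence
\[
T^{a_d}D=P\Big(\Phi(\mathbf x)\prod_{i<d}f_i(T^{a_i}x_i)\Big).
\]
Multiply by $\prod_{i<d}T^{a_i}h_i$ and move this factor inside $P$ as a function of $x_d$. It remains to note that $f_i(T^{a_i}x_i)h_i(T^{a_i}x_d)=\tilde f_i(\tau^{a_i}\mathbf x)$.
\end{proof}

\section{Proof of Theorem A}\label{sec-A}

\subsection{The space of convergence and its annihilator}

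Fix $d\ge2$ and a system $(X,\X,\mu,T)$. Let $\CC$ be the linear space of all $u\in L^1(\mu)$ such that $A_N(h_1,\ldots,h_{d-1},u)$ converges a.e.\ for every choice of $h_1,\ldots,h_{d-1}\in L^\infty(\mu)$. Put
\[
\CC^\perp=\Big\{g\in L^\infty(\mu):\int gu\,d\mu=0\text{ for all }u\in\CC\Big\}.
\]

\begin{lem}\label{closed}
The space $\CC$ is closed in $L^1(\mu)$. Hence it contains every $u\in L^1(\mu)$ such that $\int gu\,d\mu=0$ for all $g\in\CC^\perp$.
\end{lem}

\begin{proof}
Let $u$ be in the closure of $\CC$ and let $\|h_i\|_\infty\le1$. For any $u'\in\CC$, the difference between the upper and lower limits of $A_N(h_1,\ldots,h_{d-1},u)$ is a.e.\ at most
\[
2\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}T^{dn}|u-u'|.
\]
By Birkhoff's theorem this function has integral $2\|u-u'\|_1$, which can be made arbitrarily small. So $u\in\CC$. The second assertion is the Hahn--Banach theorem.
\end{proof}

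In Lemmas \ref{mean} and \ref{fibre} and Proposition \ref{lift} we assume the following, which will be supplied by induction on $d$.

\medskip

\noindent$(*)$ {\em For every $d$-fold self-joining $\lambda$ of $X$, the averages $A_N^\tau$ of any $d-1$ functions in $L^\infty(\lambda)$ converge $\lambda$-a.e.}

\begin{lem}\label{mean}
Let $g\in\CC^\perp$, $f_1,\ldots,f_{d-1}\in L^\infty(\mu)$ and $F=f_1\otimes\cdots\otimes f_{d-1}\otimes g$. For every $\sigma$-invariant $d$-fold self-joining $\lambda$,
\[
F_H:=\frac1H\sum_{k=0}^{H-1}F\circ\sigma^k\longrightarrow0\quad\text{in }L^2(\lambda)\text{ as }H\to\infty .
\]
\end{lem}

\begin{proof}
By the mean ergodic theorem, $F_H$ converges to a bounded $\sigma$-invariant function $\Phi$ with $\int\Phi^2d\lambda=\int\Phi F\,d\lambda$. Define $D$ as in Lemma \ref{reduce}, and let $h_1,\ldots,h_{d-1}\in L^\infty(\mu)$ be arbitrary. Applying that lemma with $S=\sigma^n$ and averaging over $n$, we get
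\[
A_N(h_1,\ldots,h_{d-1},D)=P\big(\Phi\cdot A_N^\tau(\tilde f_1,\ldots,\tilde f_{d-1})\big).
\]
The right side converges a.e.\ by $(*)$. So $D\in\CC$, and therefore
\[
\int\Phi^2\,d\lambda=\int\Phi F\,d\lambda=\int Dg\,d\mu=0.\qedhere
\]
\end{proof}

\subsection{Isometric extensions}

\begin{lem}\label{fibre}
Let $\Y$ be a factor with $L^1(\Y)\subset\CC$, and let $\mu_x$ be its conditional measures. Let $g\in\CC^\perp$ and $f_1,\ldots,f_{d-1}\in L^\infty(\mu)$. Then for $\mu$-a.e.\ $x$,
\begin{equation}\label{fib}
\int\Big|\frac1N\sum_{n=0}^{N-1}g(T^{dn}x')\prod_{i<d}f_i(T^{in}x)\Big|^2d\mu_x(x')\longrightarrow0\quad\text{as }N\to\infty.
\end{equation}
\end{lem}

\begin{proof}
By Remark \ref{cts} we may assume that $X$ is compact metric and that $T$, $g$ and the $f_i$ are continuous. Let $F$ and $F_H$ be as in Lemma \ref{mean}. Define measures on $X^d$ by
\[
\lambda_x=\delta_x\times\cdots\times\delta_x\times\mu_x,\qquad\bar\lambda=\int\lambda_x\,d\mu(x).
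\]
The measure $\bar\lambda$ is a self-joining, since its marginals are $\mu$ and $\tau_*\lambda_x=\lambda_{Tx}$. So is each $\sigma^n_*\bar\lambda$. Let $\lambda$ be a weak$^*$ limit point of the sequence $\frac1N\sum_{n<N}\sigma^n_*\bar\lambda$. It is a $\sigma$-invariant self-joining.

For a product $\Psi=h_1\otimes\cdots\otimes h_d$ of continuous functions and a.e.\ $x$,
\[
\frac1N\sum_{n=0}^{N-1}\int\Psi\circ\sigma^n\,d\lambda_x=A_N\big(h_1,\ldots,h_{d-1},\E(h_d|\Y)\big)(x).
\]
This converges a.e., because $\E(h_d|\Y)\in\CC$. The function $F_H^2$ is a finite sum of such products. Hence the limit
\[
\gamma_H(x)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\int F_H^2\circ\sigma^n\,d\lambda_x
\]
exists a.e. By bounded convergence and the choice of $\lambda$,
\[
\int\gamma_H\,d\mu=\int F_H^2\,d\lambda .
\]

The integral in \eqref{fib} equals $\|\frac1N\sum_{n<N}F\circ\sigma^n\|_{L^2(\lambda_x)}^2$. Let $\gamma(x)$ be its upper limit. Inequality \eqref{vdc}, applied to $v_n=F\circ\sigma^n$ in $L^2(\lambda_x)$, gives $\gamma\le\gamma_H$ a.e. Thus $\int\gamma\,d\mu\le\int F_H^2\,d\lambda$ for every $H$. The right side tends to $0$ by Lemma \ref{mean}, so $\gamma=0$ a.e.
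\end{proof}

\begin{prop}\label{lift}
Let $\Y$ be a factor with $L^1(\Y)\subset\CC$, and let $\phi$ be an eigenfunction over $\Y$. Then $L^1(\Y[\phi])\subset\CC$.
\end{prop}

\begin{proof}
Fix $g\in\CC^\perp$ and an integer $k\ge0$. The tensor power $\psi=\phi^{\otimes k}$ is an eigenfunction over $\Y$, and its coordinates are the monomials of degree $k$ in the coordinates of $\phi$. Consider the bounded function
\[
u=\big\langle\psi,\E(g\psi|\Y)\big\rangle .
\]
Iterating \eqref{eig} gives $T^n\psi=R_n\psi$ with $R_n$ orthogonal and $\Y$-measurable. Hence
\[
T^nu=\big\langle R_n\psi,\,R_n\E(T^ng\cdot\psi|\Y)\big\rangle=\big\langle\psi,\E(T^ng\cdot\psi|\Y)\big\rangle .
\]
So for any $f_1,\ldots,f_{d-1}\in L^\infty(\mu)$ and a.e.\ $x$,
\begin{multline*}
A_N(f_1,\ldots,f_{d-1},u)(x)\\
=\int\langle\psi(x),\psi(x')\rangle\,\frac1N\sum_{n=0}^{N-1}g(T^{dn}x')\prod_{i<d}f_i(T^{in}x)\,d\mu_x(x').
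\end{multline*}
This tends to $0$ a.e., by Lemma \ref{fibre} and the Cauchy--Schwarz inequality. Thus $u\in\CC$, and
\[
\int\big|\E(g\psi|\Y)\big|^2d\mu=\int gu\,d\mu=0 .
\]

Since $k$ was arbitrary, $\int g\,w\,p(\phi)\,d\mu=0$ for every $w\in L^\infty(\Y)$ and every polynomial $p$. As $\phi$ is bounded, the Weierstrass theorem shows that the functions $w\,p(\phi)$ span a dense subspace of $L^1(\Y[\phi])$. So every $g\in\CC^\perp$ annihilates $L^1(\Y[\phi])$, and Lemma \ref{closed} applies.
\end{proof}

\subsection{Proof of Theorem A}

We show by induction on $d$ that on every system with a tower, the averages $A_N$ of $d$ bounded functions converge a.e. By Lemma \ref{tower} this includes Theorem A.

The case $d=1$ is Birkhoff's theorem. Let $d\ge2$, assume the statement for $d-1$, and let $X$ have a tower $(\X_\theta)_{\theta\le\eta}$. The self-joinings of $X$ have towers by Lemma \ref{tower}, so $(*)$ holds.

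We claim that $L^1(\X_\theta)\subset\CC$ for all $\theta\le\eta$. For $\theta=0$ this says that $1\in\CC$, which is the statement for $d-1$. Proposition \ref{lift} passes from $\theta$ to $\theta+1$. At a limit ordinal $\theta$, the union of the spaces $L^1(\X_{\theta'})$, $\theta'<\theta$, is dense in $L^1(\X_\theta)$, and $\CC$ is closed. The claim follows by transfinite induction, and $\theta=\eta$ gives $\CC=L^1(\mu)$. \qed

\begin{rem}
The same proof gives the theorem of Donoso and Sun \cite{DS} for commuting transformations $T_1,\ldots,T_d$ that generate an ergodic distal action. One requires factors and self-joinings to be invariant under every $T_j$, and \eqref{eig} to hold for every $T_j$, with $R$ depending on $j$. One then replaces $T^{in}$ by $T_i^n$, $\tau^{in}$ by $(T_i\times\cdots\times T_i)^n$, and $\sigma$ by $T_1\times\cdots\times T_d$.
\end{rem}

\section{Proof of Theorem B}\label{sec-B}

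\begin{lem}\label{square}
Let $(X,\X,\mu,T)$ be ergodic, $u\in L^1(\mu)$, and $j\ge0$ an integer. Then for a.e.\ $x$,
\begin{equation}\label{sq}
\frac1{N^2}\sum_{n,m=0}^{N-1}u(T^{n+jm}x)\longrightarrow\int u\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
For a.e.\ $x$, the sums $s_k=\sum_{n<k}u(T^nx)$ satisfy $s_k=k\int u\,d\mu+o(k)$. So the sum over $n$ in \eqref{sq}, which is $s_{jm+N}-s_{jm}$, equals $N\int u\,d\mu+o(N)$ uniformly in $m<N$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The case $d=1$ is Birkhoff's theorem. Let $d\ge2$ and assume the theorem for $d-1$. By the ergodic decomposition, the averages $B_N$ of $d-1$ bounded functions then converge a.e.\ on every system, ergodic or not.

Define $\CC$ and $\CC^\perp$ as in Section \ref{sec-A}, with $B_N$ in place of $A_N$. Lemma \ref{closed} still holds, with Lemma \ref{square} replacing Birkhoff's theorem in its proof. So a.e.\ convergence will follow once we show that $\CC^\perp=\{0\}$.

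Let $g\in\CC^\perp$ and $f_1,\ldots,f_{d-1}\in L^\infty(\mu)$. By Remark \ref{cts}, assume that $X$ is compact metric and that $T$ and these functions are continuous. Since $C(X)$ is separable, a.e.\ $x$ satisfies \eqref{sq} for all $u\in C(X)$ and all $0\le j<d$. Fix such an $x$, and let $\lambda$ be any weak$^*$ limit point of the measures
\[
\frac1{N^2}\sum_{n,m=0}^{N-1}\delta_{(T^nx,\,T^{n+m}x,\,\ldots,\,T^{n+(d-1)m}x)} .
\]
Its marginals are $\mu$. As the squares $[0,N-1]^2$ are asymptotically translation invariant, $\lambda$ is preserved by each of the maps $T^n\times T^{n+m}\times\cdots\times T^{n+(d-1)m}$. In particular it is a self-joining.

Apply Lemma \ref{reduce} to these maps with $\Phi=1$, and average over $n$ and $m$. For all bounded $h_1,\ldots,h_{d-1}$ we get
\[
B_N(h_1,\ldots,h_{d-1},D)=P\big(B_N^\tau(\tilde f_1,\ldots,\tilde f_{d-1})\big),
\]
which converges a.e. So $D\in\CC$, and
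\[
\int f_1\otimes\cdots\otimes f_{d-1}\otimes g\,d\lambda=\int Dg\,d\mu=0 .
\]
This holds for every limit point $\lambda$, so $B_N(f_1,\ldots,f_{d-1},g)(x)\to0$. Since the $f_i$ were arbitrary, $g\in\CC$. Hence $\int g^2\,d\mu=0$, as required.

Finally, for bounded $f_1,\ldots,f_d$, the values of $B_N(f_1,\ldots,f_d)$ at $x$ and at $Tx$ differ by $O(1/N)$. The limit is therefore $T$-invariant, and it is constant by ergodicity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin, {\em On the norm convergence of non-conventional ergodic averages}, Ergodic Theory Dynam. Systems {\bf 30} (2010), 321--338.

\bibitem{Austin2} T. Austin, {\em A proof of Walsh's convergence theorem using couplings}, arXiv:1310.3219.

\bibitem{B90} J. Bourgain, {\em Double recurrence and almost sure convergence}, J. Reine Angew. Math. {\bf 404} (1990), 140--161.

\bibitem{DS} S. Donoso and W. Sun, {\em Pointwise convergence of some multiple ergodic averages}, Adv. Math. {\bf 330} (2018), 946--996; arXiv:1609.02529.

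\bibitem{F77} H. Furstenberg, {\em Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. {\bf 31} (1977), 204--256.

\bibitem{Glasner} E. Glasner, {\em Ergodic Theory via Joinings}, Math. Surveys Monogr. {\bf 101}, Amer. Math. Soc., 2003.

\bibitem{Gowers} W. T. Gowers, {\em Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. {\bf 42} (2010), 573--606.

\bibitem{HK05} B. Host and B. Kra, {\em Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) {\bf 161} (2005), 397--488.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, {\em Pointwise convergence of multiple ergodic averages and strictly ergodic models}, J. Anal. Math. {\bf 139} (2019), 265--305; arXiv:1406.5930.

\bibitem{L87} E. Lesigne, {\em Th\'eor\`emes ergodiques ponctuels pour des mesures diagonales. Cas des syst\`emes distaux}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 23} (1987), 593--612.

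\bibitem{OAI} OpenAI, {\em Pointwise multiple ergodic averages for mixing transformations}, preprint, October 2026, github.com/openai/math.

\bibitem{dlR} T. de la Rue, {\em Notes on Austin's multiple ergodic theorem}, arXiv:0907.0538.

\bibitem{Tao} T. Tao, {\em Norm convergence of multiple ergodic averages for commuting transformations}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 657--688.

\bibitem{Walsh} M. Walsh, {\em Norm convergence of nilpotent ergodic averages}, Ann. of Math. (2) {\bf 175} (2012), 1667--1688.

\bibitem{Z} T. Ziegler, {\em Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. {\bf 20} (2007), 53--97.

\bibitem{Zim} R. Zimmer, {\em Extensions of ergodic group actions}, Illinois J. Math. {\bf 20} (1976), 373--409.

\end{thebibliography}

\end{document}
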